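# A short proof of the Haberl–Parapatits characterization of surface area measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haberl and Parapatits characterized the surface area measure and the $L_p$ surface area measures as contravariant measure-valued valuations on polytopes containing the origin. We give a short, self-contained proof of their theorems in full generality. In the main step we bisect an edge of a simplex and compare the growth of two integrals. This shows that the measure of a simplex is concentrated on the directions perpendicular to its facets. No integral transform and no earlier classification of valuations is used.

## 1. Introduction

Throughout, $n\ge3$. Let $\mathcal P_o^n$ be the set of convex polytopes in $\mathbb R^n$ containing the origin $o$, and let $\mathcal M$ be the set of finite nonnegative Borel measures on $S^{n-1}$. A map $\mu:\mathcal P_o^n\to\mathcal M$ is a *valuation* if
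$$\mu(P\cup Q)+\mu(P\cap Q)=\mu(P)+\mu(Q)$$
whenever $P,Q,P\cup Q\in\mathcal P_o^n$. It is $\mathrm{SL}(n)$ or $\mathrm{GL}(n)$ *contravariant of degree* $p\in\mathbb R$ if
$$\int f\,d\mu(\phi P)=|\det\phi|\int f\circ\phi^{-\top}\,d\mu(P)\tag{1}$$
for all $P$, all $\phi$ in that group, and all continuous, positively $p$-homogeneous $f:\mathbb R^n\setminus\{o\}\to\mathbb R$.

For a unit vector $u$, let $h(P,u)=\max_{y\in P}u\cdot y$. Let $F(P,u)$ be the face on which the maximum is attained, and let $A(P,u)$ be its $(n-1)$-dimensional volume. Put
$$S_p(P)=\sum_{u:\,h(P,u)>0}h(P,u)^{1-p}A(P,u)\,\delta_u,\qquad S^o(P)=\sum_{u:\,h(P,u)=0}A(P,u)\,\delta_u.$$
As in [2], we also write $S^*=S_1$. The classical surface area measure is $S=S^*+S^o$.

**Theorem** (Haberl–Parapatits [2]). *Let $\mu:\mathcal P_o^n\to\mathcal M$ be an $\mathrm{SL}(n)$ contravariant valuation of degree $p\in\mathbb R$. Assume at least one of the following:*

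- *(A) $p>0$;*
- *(B) $\mu$ is $\mathrm{GL}(n)$ contravariant of degree $p$;*
- *(C) every $\mu(P)$ is discrete, that is, concentrated on a countable set.*

*Then there are constants $a_\pm,b_\pm\ge0$, with $b_\pm=0$ unless $p=1$, such that for all $P\in\mathcal P_o^n$,*
$$\mu(P)=a_+S_p(P)+a_-S_p(-P)+b_+S^o(P)+b_-S^o(-P).\tag{2}$$
*Conversely, every such map is a $\mathrm{GL}(n)$ contravariant valuation of degree $p$ with discrete values.*

For $p=1$, set $c_1=b_+$, $c_2=b_-$, $c_3=a_+-b_+$ and $c_4=a_--b_-$. Then (2) reads
$$\mu(P)=c_1S(P)+c_2S(-P)+c_3S^*(P)+c_4S^*(-P),\qquad c_1,\ c_2,\ c_1+c_3,\ c_2+c_4\ge0.$$
This is Theorem 1 of [2]. For $p\ne1$, cases (A), (B) and (C) are Theorems 17, 3 and 14 of [2], numbered as in the arXiv version.

### Previous work

The proof in [2] has four substantial ingredients.

1. For $p>0$, it passes to the $L_p$ cosine transform and invokes the classifications of function-valued valuations by Haberl [1] and Parapatits [6].
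2. For $p=1$, it treats the discrete and continuous parts of $\mu$ separately and uses the injectivity theorem for the cosine transform.
3. For $p\le0$, it differentiates an integral identity at a degenerate dissection. This needs a domination estimate and a further argument for $p=0$.
4. In every case, it solves a functional equation on $(0,\infty)\times(\mathbb R^n\setminus\{o\})$ by induction on the number of nonzero coordinates, with several case distinctions.

Li [4] and Tang, Li and Leng [8] later proved more general classifications of function-valued valuations. These can be substituted in item 1, but they rest on an inductive analysis of a similar functional equation. Knoerr's recent characterizations of area measures [3] assume continuity, translation invariance and locality, none of which is assumed here. I know of no proof of the Theorem that is simpler than the original one.

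### What is new

The contribution is a proof that uses none of items 1–4. Its core is the doubling argument in Lemma 2, which treats all $p>0$ at once, including $p=1$. After that lemma only four nonnegative additive functions of one variable remain to be determined. Cases (B) and (C) follow the same proof with short replacements for two steps. We use only elementary facts about polytopes and measures.

Some devices are borrowed. Cutting a simplex and reducing to Cauchy's equation is standard in this subject; see Ludwig [5] and [1, 2, 6]. The shears and dilations applied to lower-dimensional polytopes, and the idea of producing uncountably many atoms, come from [2]. Lemma 3 and the converse are known [2, 6]. Everything needed for the Theorem is proved below.

## 2. Notation

Let $\mu$ be an $\mathrm{SL}(n)$ contravariant valuation of degree $p$. For $x\ne o$ put $\langle x\rangle=x/|x|$ and
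$$m(P,x)=|x|^{-p}\,\mu(P)(\{\langle x\rangle\}).$$
Equation (1) says that $\mu(\phi P)$ is the image of the measure $|\det\phi|\,|\phi^{-\top}x|^p\,d\mu(P)(x)$ under $x\mapsto\langle\phi^{-\top}x\rangle$. In particular,
$$m(\phi P,\phi^{-\top}x)=m(P,x)\qquad(\phi\in\mathrm{SL}(n)).\tag{3}$$

For orthogonal vectors $u,y$ and $t\in\mathbb R$, we use the shear $\phi_t\in\mathrm{SL}(n)$ given by
$$\phi_tz=z+t(u\cdot z)y,\qquad \phi_t^{-\top}x=x-t(x\cdot y)u.\tag{4}$$

**Simplices.** Brackets denote convex hulls. The letter $T$ denotes a simplex $[o,v_1,\dots,v_n]$ together with the ordered basis $v_1,\dots,v_n$. Its *size* is $s=n\operatorname{vol}(T)$. Let $u_1,\dots,u_n$ be the dual basis, and let $u_0=u_1+\dots+u_n$. The outer facet normals of $T$ are $u_0,-u_1,\dots,-u_n$. The *coordinates of $x$ relative to $T$* are
$$x_i=x\cdot v_i,\qquad\text{so that }x=x_1u_1+\dots+x_nu_n.$$

The coordinates of $\phi^{-\top}x$ relative to $\phi T$ are those of $x$ relative to $T$. Moreover, two bases giving the same size differ by an element of $\mathrm{SL}(n)$, possibly after exchanging $v_1$ and $v_2$. Thus (1) and (3) give the following.

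**Observation.** *If $f$ is continuous, positively $p$-homogeneous and symmetric in its first two variables, then $\int f(x_1,\dots,x_n)\,d\mu(T)(x)$ depends only on the size of $T$. So do $m(T,\pm u_0)$ and $m(T,\pm u_3)$.*

**Cuts.** Let $0<\lambda<1$ and $w=(1-\lambda)v_1+\lambda v_2$. Cutting $T$ at $w$ gives the simplices
$$T_1=[o,v_1,w,v_3,\dots,v_n],\qquad T_2=[o,w,v_2,v_3,\dots,v_n],$$
of sizes $\lambda s$ and $(1-\lambda)s$. They meet in $T_0=[o,w,v_3,\dots,v_n]$, so
$$\mu(T)+\mu(T_0)=\mu(T_1)+\mu(T_2).\tag{5}$$
To *bisect* $T$ means to take $\lambda=\frac12$.

## 3. Proof for $p>0$

### Step 1. Lower-dimensional polytopes

**Lemma 1.** *If $P\subset u^\perp$ for a unit vector $u$, then $\mu(P)$ is concentrated on $\{u,-u\}$.*

*Proof.* Let $y\in u^\perp$. The shears (4) fix $P$, so (1) gives
$$\int|x\cdot u|^p\,d\mu(P)=\int|x\cdot u-t\,x\cdot y|^p\,d\mu(P).$$
Divide by $t^p$ and let $t\to\infty$ to get $\int|x\cdot y|^p\,d\mu(P)=0$. Now let $y$ run through a basis of $u^\perp$. ∎

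In particular $\mu(\{o\})=0$. Also, since $v_3\in T_0$, equation (5) gives
$$\mu(T)=\mu(T_1)+\mu(T_2)\quad\text{on the set }\{x:\ x\cdot v_3\ne0\}.\tag{6}$$

### Step 2. The measure of a simplex has finite support

**Lemma 2.** *The measure $\mu(T)$ is concentrated on the points $\pm\langle u_0\rangle,\dots,\pm\langle u_n\rangle$.*

*Proof.* We first show that
$$(x_1-x_2)\,x_3=0\qquad\text{for }\mu(T)\text{-almost every }x.\tag{7}$$
By the Observation, the finite integrals
$$M(s)=\int|x_3|^p\,d\mu(T),\qquad G(s)=\int|(x_1-x_2)\,x_3|^{p/2}\,d\mu(T)$$
depend only on the size $s$. Reordering the basis shows that $\int|x_i|^p\,d\mu(T)=M(s)$ for every $i$. Since $|(x_1-x_2)x_3|\le2\max(x_1^2,x_2^2,x_3^2)$, it follows that
$$G(s)\le 3\cdot2^{p/2}M(s)\qquad\text{for all }s>0.$$

Now bisect a simplex of size $2s$. Both halves have size $s$ and third basis vector $v_3$, and
$$v_1-v_2=2(v_1-w)=2(w-v_2).$$
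Both integrands vanish where $x\cdot v_3=0$, so (6) yields
$$M(2s)=2M(s),\qquad G(2s)=2\cdot2^{p/2}\,G(s).$$
The inequality at size $2^ks$ therefore reads $2^{kp/2}G(s)\le3\cdot2^{p/2}M(s)$. Letting $k\to\infty$ gives $G(s)=0$, which is (7).

Apply (7) to every ordering of the basis. Then almost every $x$ satisfies $(x_i-x_j)x_k=0$ for all distinct $i,j,k$. If such an $x$ has only one nonzero coordinate, it is a multiple of one of $u_1,\dots,u_n$. Otherwise it has two nonzero coordinates $x_k$ and $x_l$. All coordinates other than the $k$th are then equal, and so are all coordinates other than the $l$th. As $n\ge3$, all coordinates are equal, and $x$ is a multiple of $u_0$. ∎

### Step 3. The weights

By the Observation, the four numbers $m(T,\pm u_0)$ and $m(T,\pm u_3)$ are functions of $s$. In any cut, $u_0\cdot w=1$ and $u_3\cdot w=0$, so $T$, $T_1$ and $T_2$ have the same vectors $u_0$ and $u_3$. Neither vector is orthogonal to $v_3$. By (6), each of the four functions satisfies
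$$g(s)=g(\lambda s)+g((1-\lambda)s)\qquad(s>0,\ 0<\lambda<1).$$
A nonnegative additive function on $(0,\infty)$ is monotone, hence linear. As the basis can be reordered, there are constants $a_\pm,b_\pm\ge0$ such that, for every $T$,
$$m(T,\pm u_0)=a_\pm s,\qquad m(T,\mp u_i)=b_\pm s\quad(1\le i\le n).\tag{8}$$

Next, bisect $T$ and evaluate (5) in the direction of $x=\mp u_1$.

- We have $u_1\cdot w=\frac12\neq0$, so $m(T_0,x)=0$ by Lemma 1.
- Relative to $T_1$, the vector $u_1$ has coordinates $(1,\frac12,0,\dots,0)$, so $m(T_1,x)=0$ by Lemma 2.
- Relative to $T_2$, it has coordinates $(\frac12,0,\dots,0)$, so $m(T_2,x)=2^p\,m(T_2,2x)=2^p\,b_\pm s/2$ by (8).

Hence $b_\pm=2^{p-1}b_\pm$, and so $b_\pm=0$ unless $p=1$.

For $0\le i\le n$, the height of $T$ over its facet perpendicular to $u_i$ is $1/|u_i|$. This facet therefore has area $s|u_i|$, and
$$S_p(T)=s|u_0|^p\,\delta_{\langle u_0\rangle},\qquad S^o(T)=\sum_{i=1}^ns|u_i|\,\delta_{-\langle u_i\rangle}.$$
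So Lemma 2 and (8) say exactly that (2) holds for every $T$. It also holds for $\{o\}$, where both sides vanish.

### Step 4. From simplices to polytopes

The right side of (2) is a valuation (Section 5). The proof is completed by applying the following standard lemma to the difference of the two sides.

**Lemma 3.** *Let $\Delta$ be a valuation on $\mathcal P_o^n$ with values in an abelian group. If $\Delta$ vanishes on $\{o\}$ and on all $n$-simplices with vertex $o$, then $\Delta=0$.*

*Proof.* Consider a simplex $[o,w,\dots]$ of dimension $1\le d<n$, and choose $z$ outside its linear hull. Replacing $w$ by the edge $[w-z,w+z]$ gives a $(d+1)$-simplex. Cutting that simplex at $w$ gives two $(d+1)$-simplices whose intersection is the given one. By downward induction, $\Delta$ vanishes on all simplices with vertex $o$.

We now prove $\Delta(P)=0$ by induction on $d=\dim P$. Let $d\ge1$, and work in the linear hull $L$ of $P$. Dissect into simplices those facets of $P$ that do not contain $o$, and let $C_1,\dots,C_k$ be the cones spanned by these simplices. The cones cover $P$ and have disjoint interiors, and each $P\cap C_i$ is a simplex with vertex $o$.

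The hyperplanes bounding the cones pass through $o$ and divide $L$ into closed $d$-dimensional chambers $D$. Cut along these hyperplanes one at a time. Since $\Delta$ vanishes in dimensions below $d$, we obtain $\Delta(Q)=\sum_D\Delta(Q\cap D)$ for every $Q\in\mathcal P_o^n$ with $Q\subset L$. For each $i$, a chamber either lies in $C_i$ or meets it in dimension below $d$. Therefore
$$\Delta(P)=\sum_i\sum_{D\subset C_i}\Delta(P\cap D)=\sum_i\Delta(P\cap C_i)=0.\qquad∎$$

## 4. Cases (B) and (C)

Section 3 used $p>0$ only to prove Lemma 1 and identity (7). It suffices to prove these two statements under each of the other hypotheses.

### Case (B)

By case (A), we may assume $p\le0$.

*Proof of Lemma 1.* Let $\phi$ fix $u^\perp$ pointwise and send $u$ to $2u$. On the sphere $|\phi^{-\top}x|\le1$, so (1) with $f(x)=|x|^p$ gives
$$\mu(P)(S^{n-1})=2\int|\phi^{-\top}x|^p\,d\mu(P)\ge2\,\mu(P)(S^{n-1}).$$
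Thus $\mu(P)=0$. ∎

*Proof of (7).* Put
$$f_T(x)=|x\cdot v_3|\,\Big(\max_{y\in T}|x\cdot y|\Big)^{p-1}.$$
By $\mathrm{GL}(n)$ contravariance, $\int f_T\,d\mu(T)=cs$ with $c$ independent of $T$. For any cut, (6) therefore gives
$$\int(f_{T_1}-f_T)\,d\mu(T_1)+\int(f_{T_2}-f_T)\,d\mu(T_2)=c\lambda s+c(1-\lambda)s-cs=0.$$
Both integrands are nonnegative, because $T_1,T_2\subset T$ and $p<1$. Hence $f_{T_1}=f_T$ holds $\mu(T_1)$-almost everywhere.

Now fix an arbitrary $T_1=[o,v_1,w,v_3,\dots,v_n]$, and take $v_2=v_1+k(w-v_1)$ for $k=2,3,\dots$. If $x\cdot(v_1-w)\ne0$, then $f_T(x)\to0$ as $k\to\infty$. So for $\mu(T_1)$-almost every such $x$ we have $f_{T_1}(x)=0$, that is, $x\cdot v_3=0$. This is (7) for $T_1$. ∎

### Case (C)

Here it suffices to examine atoms. A finite measure has only countably many of them.

*Proof of Lemma 1.* Suppose $x\ne\pm u$ is an atom of $\mu(P)$. Choose $y\in u^\perp$ with $x\cdot y\ne0$. By (3) and (4), the distinct points $\langle x-t(x\cdot y)u\rangle$, $t\in\mathbb R$, are all atoms of $\mu(P)$. This is impossible. ∎

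*Proof of (7).* Suppose $x$ is an atom of $\mu(T)$ with $(x_1-x_2)x_3\ne0$. Use (4) with $u=u_1+u_2$ and $y=v_2-v_1$. Then $\phi_t$ moves $v_1$ and $v_2$ by $ty$ and fixes $v_3,\dots,v_n$. For $0<t<1$, the simplex $\phi_tT$ is obtained by two cuts from the fixed simplex
$$\widehat T=[o,v_1,v_2+y,v_3,\dots,v_n].$$
By (6), $\mu(\widehat T)\ge\mu(\phi_tT)$ outside $v_3^\perp$. By (3), the point $\langle x-t(x\cdot y)u\rangle$ is an atom of $\mu(\phi_tT)$. It lies outside $v_3^\perp$ because $x_3\neq0$ and $u\cdot v_3=0$, so it is also an atom of $\mu(\widehat T)$. These points are distinct for distinct $t$, because $x\cdot y\ne0=u\cdot y$. Thus $\mu(\widehat T)$ has uncountably many atoms, which is impossible. ∎

## 5. The converse

The mass of $S_p(P)$ or $S^o(P)$ at a fixed unit vector $u$ has the form $g(h(P,u))\,A(P,u)$. Every expression of this form is a valuation. Indeed, let $P\cup Q$ be convex, and assume $h(P,u)\le h(Q,u)$.

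- If $h(P,u)=h(Q,u)$, then $F(P,u)$ and $F(Q,u)$ have convex union, so they meet. Their union and intersection are $F(P\cup Q,u)$ and $F(P\cap Q,u)$. All four values of $h$ agree, and area is additive.
- If $h(P,u)<h(Q,u)$, then $F(P\cup Q,u)=F(Q,u)$. A segment from a point of $F(P,u)$ to a point of $F(Q,u)$ lies in $P\cup Q$ and leaves $P$ immediately, so it lies in the closed set $Q$. Hence $F(P\cap Q,u)=F(P,u)$, and the four terms cancel in pairs.

Next let $\phi\in\mathrm{GL}(n)$, $r=|\phi^{-\top}u|$ and $u'=\langle\phi^{-\top}u\rangle$. Then
$$h(\phi P,u')=h(P,u)/r,\qquad A(\phi P,u')=|\det\phi|\,r\,A(P,u).$$
So $h^{1-p}A$ is multiplied by $|\det\phi|\,r^p$, and $A$ by $|\det\phi|\,r$. This is (1) for $S_p$ in degree $p$ and for $S^o$ in degree $1$. Finally, $P\mapsto-P$ commutes with unions, intersections and linear maps. The Theorem is proved. ∎

## 6. Two remarks

**Convex bodies.** Corollary 2 of [2] follows from the Theorem and the classical weak continuity of $S$ [7, Section 4.2]. Let $\mu$ be a weakly continuous, translation invariant, $\mathrm{SL}(n)$ contravariant valuation of degree $1$ on all convex bodies, with values in $\mathcal M$. Apply (2) to $T$ and to a translate of $T$ having $o$ in its interior. Comparing the masses at $\mp\langle u_1\rangle$ gives $b_\pm=a_\pm$. Hence
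$$\mu(K)=a_+S(K)+a_-S(-K)$$
for $K\in\mathcal P_o^n$. This extends to all polytopes by translation, and to all convex bodies by continuity.

**The hypotheses.** One cannot simply omit (A)–(C). If $f$ is positive, continuous and $(-n)$-homogeneous, its integral against spherical Lebesgue measure $\sigma$ equals $n\operatorname{vol}\{f\ge1\}$. So the constant map $P\mapsto\sigma$ is an $\mathrm{SL}(n)$ contravariant valuation of degree $-n$, and it is not of the form (2).

## References

[1] C. Haberl, *Minkowski valuations intertwining with the special linear group*, J. Eur. Math. Soc. 14 (2012), 1565–1597.

[2] C. Haberl and L. Parapatits, *Valuations and surface area measures*, J. Reine Angew. Math. 687 (2014), 225–245; arXiv:1410.7033.

[3] J. Knoerr, *Translation invariant area measures on convex bodies*, arXiv:2605.30927.

[4] J. Li, *Affine function-valued valuations*, Int. Math. Res. Not. (2020); arXiv:1802.04737.

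[5] M. Ludwig, *Minkowski valuations*, Trans. Amer. Math. Soc. 357 (2005), 4191–4213.

[6] L. Parapatits, *SL(n)-contravariant $L_p$-Minkowski valuations*, Trans. Amer. Math. Soc. 366 (2014), 1195–1211; arXiv:1410.7021.

[7] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.

[8] Z. Tang, J. Li and G. Leng, *SL(n) contravariant function-valued valuations on polytopes*, arXiv:2403.12890.
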